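# A Fredholm index proof of the character theorem for quasi-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinberger, Wu and Yu proved that the quasi-representations of a countable amenable group are classified, up to stable equivalence, by a character in the equivariant K-theory of Rips complexes. We give a short proof that includes the quantitative form and the extensions to Haagerup groups. The inverse of the character is "kernel minus cokernel" of a Toeplitz-type operator. No completely positive maps are used, and the lifting hypothesis in the non-amenable case is no longer needed.

## 1. Introduction

Let $G$ be a countable group with a proper left-invariant metric. Let $B_d$ be the closed $d$-ball about $e$, and $P_d$ the Rips complex at scale $d$. We write $K_G^0(P_d)$ for the Grothendieck group of $G$-vector bundles on $P_d$, and $C^*(G)$ for the maximal group C\*-algebra.

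A *control* is a pair $c=(F,\varepsilon)$ with $e\in F\subset G$ finite and $\varepsilon>0$. It gets stronger as $F$ grows and $\varepsilon$ shrinks. A *$c$-quasi-representation* is a unitary-valued map $q$ on $F^2=FF$ such that
$$\|q(g)q(h)-q(gh)\|<\varepsilon\qquad(g,h\in F).$$
Let $\mathrm{QR}(c)$ be the Grothendieck group of homotopy classes of the finite-dimensional ones, and put $\mathrm{QR}(G)=\varprojlim_c\mathrm{QR}(c)$.

Call $c$ *$d$-admissible* if $B_d\subset F$ and $\varepsilon\le 1/4$. In that case there is a character $\chi_d:\mathrm{QR}(c)\to K_G^0(P_d)$, recalled in §2. All restriction maps are denoted by $\mathrm{res}$.

**Theorem A.** *Suppose that $G$ has the Haagerup property and $C^*(G)$ is quasidiagonal. This holds for every amenable $G$. Let $c=(F,\varepsilon)$ be $d$-admissible. Then there are $D\ge d+1$ with $F\subset B_D$ and a homomorphism $\nu:K_G^0(P_D)\to\mathrm{QR}(c)$ such that*
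$$\nu\chi_D=\mathrm{res}\ \text{ on }\mathrm{QR}(B_D,\varepsilon/800),\qquad \chi_d\,\nu=\mathrm{res}\ \text{ on }K_G^0(P_D).$$

**Corollary B.** *For such $G$, the character $\chi:\mathrm{QR}(G)\to\varprojlim_dK_G^0(P_d)$ is an isomorphism. Moreover:*

*(i) For every control $c_0$ there is $d_0$ with the following property. For each $d\ge d_0$ and every sufficiently strong $c_1$, two $c_1$-quasi-representations with the same $\chi_d$ have the same class in $\mathrm{QR}(c_0)$.*

*(ii) For every $d$ and every $d$-admissible $c$ there is $D>d$ with $\mathrm{res}(K_G^0(P_D))\subset\chi_d(\mathrm{QR}(c))$.*

*Proof.* Iterating Theorem A gives cofinal sequences $c_n,d_n$ and a tower
$$\cdots\to\mathrm{QR}(c_{n+1})\xrightarrow{\chi}K_G^0(P_{d_{n+1}})\xrightarrow{\nu}\mathrm{QR}(c_n)\xrightarrow{\chi}K_G^0(P_{d_n})\to\cdots$$
in which consecutive arrows compose to restrictions. So $\chi$ is an isomorphism. For (i), assume $\varepsilon_0\le1/4$, apply the first identity with $c=c_0$ and $d=0$, and take $d_0=D$. Part (ii) follows from the second identity. ∎

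### Previous results and what is new

For amenable $G$, Corollary B is the main result of Weinberger, Wu and Yu [WWY, Theorems 1.1 and 1.2]. Their Theorem 1.4 is Corollary B under the additional assumption that $C^*(G)$ has the lifting property. Their Theorem 1.3 is a conditional version for all Haagerup groups, which we reprove in §6. Their proof develops Kasparov products for Fredholm quasi-representations. It then returns to finite dimensions through completely positive approximation, dilation and absorption.

There are two independent treatments of torsion-free groups. Dadarlat and Glebe [DG] obtain a nearly equivalent classification in the amenable case, using stable uniqueness and the topology on KK-theory (see the comparison in [Wi, §1.1]). Willett [Wi, Theorem 1.1] uses controlled KK-theory to prove the isomorphism for Haagerup groups with $C^*(G)$ quasidiagonal and having the local lifting property. Bunke [Bu] identifies $\mathrm{QR}(G)$ with Hausdorffized E-theory, by ∞-categorical methods, for a class containing amenable groups and products of free groups.

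The proof here rests on two observations.

1. In a quasidiagonal representation, an almost invariant unitary in the Calkin algebra lifts to an almost invariant partial isometry. Its kernel and cokernel carry finite-dimensional quasi-representations, so the Fredholm index takes values in $\mathrm{QR}(c)$ (§3).
2. The Higson–Kasparov theorem gives an almost invariant shift whose kernel is the trivial representation and whose symbol $1+a$ lives over a proper $G$-space (§4).

For a bundle given by a projection $z$, we set $\nu(z)=\mathrm{Ind}(1+az)$. Each identity in Theorem A then comes from one explicit homotopy (§5).

The proof allows torsion. It uses no nuclearity, lifting theorem, dilation, stable uniqueness theorem, controlled Kasparov product or Milnor sequence. It also proves more, since Theorem A has no lifting hypothesis. For example, it applies to $F_2\times F_2$. The C\*-algebra of this group is quasidiagonal [BO, §7.4], but fails the local lifting property by a theorem of Roydor quoted in [Bu, §1].

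Several ideas are borrowed. Multiplying a localized Bott element by a bundle is Kasparov's Dirac–dual Dirac method [Ka]. It is used in [WWY, §9], as is the straight-line homotopy of §5. Quasidiagonal compression in this subject is due to Dadarlat [Da], and almost invariant compact projections appear in [Wi]. Step 1 of §4 is a mapping cone argument in the style of [CS], and Step 2 uses devices from [DE] and [DWW].

### Results used

We use the same two deep theorems as [WWY].

**(HK)** [HK] If $G$ has the Haagerup property, there are a separable, trivially graded, proper $G$-C\*-algebra $A_0$ and classes $\beta\in KK_1^G(\mathbb C,A_0)$ and $\alpha\in KK_1^G(A_0,\mathbb C)$ with $\beta\otimes_{A_0}\alpha=1$. Suspension converts between this and the even-degree form. Amenable groups have the Haagerup property [BCV].

**(TWW)** [TWW, Corollary C] If $G$ is amenable, then $C^*(G)$ is quasidiagonal.

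We also use three standard facts.

**(F1)** (Voiculescu; see [BO, §7.2].) Suppose $C^*(G)$ is quasidiagonal. Let $\pi$ be a faithful unital representation of it on a separable Hilbert space, with no nonzero compact operator in its range. Then every finite-rank projection lies under finite-rank projections that commute arbitrarily well with any given finite subset of $\pi(G)$.

**(F2)** Homotopy of equivariant Kasparov cycles is generated by unitary equivalence, operator homotopy and addition of degenerate cycles ([Sk]; see [Ec, Proposition 3.8]). Every separable $G$-C\*-algebra has an asymptotically invariant approximate unit [Ka, Lemma 1.4].

**(F3)** ([LO], [EM, §6].) The group $K_G^0(P_d)$ equals Kasparov's group $RKK^G(P_d;\mathbb C,\mathbb C)$. Thus an equivariant Fredholm family over $P_d$ has an index in $K_G^0(P_d)$. This index is additive and invariant under homotopy and compact perturbation. It equals $[\ker]-[\operatorname{coker}]$ when these have constant dimension.

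No result of [WWY] is used.

## 2. The character

A point of $P_d$ is a probability vector $y=(y_h)_{h\in G}$ whose support has diameter at most $d$. The action is $(gy)_h=y_{g^{-1}h}$. Every orbit contains a point with $y_e>0$.

Let $c=(F,\varepsilon)$ be $d$-admissible. Let $q$ be a $c$-quasi-representation on a Hilbert space $\mathcal H$, extended arbitrarily to a unitary-valued map on $G$. Define isometries
$$I_q(y):\mathcal H\to\ell^2G\otimes\mathcal H,\qquad I_q(y)\xi=\sum_h y_h^{1/2}\,\mathbf e_h\otimes q(h)^*\xi .$$
Let $\lambda$ be the left regular representation on the first factor. Then $\lambda_gI_q(g^{-1}y)\xi=\sum_hy_h^{1/2}\mathbf e_h\otimes q(g^{-1}h)^*\xi$, so
$$\|\lambda_gI_q(g^{-1}y)-I_q(y)q(g)\|<\varepsilon\quad\text{if }\operatorname{diam}(\{e,g\}\cup\operatorname{supp}y)\le d.\tag{1}$$

The average
$$b_q(y)=\sum_g y_g\,\lambda_gI_q(g^{-1}y)I_q(g^{-1}y)^*\lambda_g^*$$
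is continuous and equivariant, and depends only on $q|_{B_d}$. By (1), it is at distance less than $2\varepsilon\le 1/2$ from the projection $I_q(y)I_q(y)^*$ whenever $\{e\}\cup\operatorname{supp}y$ has diameter at most $d$. By equivariance, its spectrum never contains $1/2$. Hence $\Pi_q=1_{(1/2,\infty)}(b_q)$ is a continuous equivariant family of projections, and
$$\|\Pi_q(y)-I_q(y)I_q(y)^*\|<4\varepsilon\quad\text{if }\operatorname{diam}(\{e\}\cup\operatorname{supp}y)\le d.\tag{2}$$
If $q$ is a representation, then $I_q$ is equivariant and $\Pi_q=b_q=I_qI_q^*$.

If $\dim\mathcal H=n$, the range of $\Pi_q$ is a $G$-vector bundle of rank $n$. Its class is $\chi_d[q]$. The formulas respect direct sums, homotopies and restrictions, so they define $\chi_d$ and $\chi$. This is the character of [WWY, §4] for the barycentric cutoff, with their right action turned into a left action by inverting the vertices.

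## 3. A Fredholm index with values in QR

Fix a $d$-admissible $c=(F,\varepsilon)$ and put $\delta=\varepsilon/100\le1/400$. Let $\sigma$ be an $(F,\delta)$-quasi-representation on a separable Hilbert space $\mathcal H$. Write $\dot T$ for the image of an operator $T$ in the Calkin algebra $\mathrm{Calk}(\mathcal H)$. For $T$ in $\mathcal B(\mathcal H)$ or $\mathrm{Calk}(\mathcal H)$, put
$$\partial T=\max_{g\in F^2}\|[\sigma(g),T]\|.$$
This seminorm satisfies the Leibniz inequality, $\partial T^*=\partial T$ and $\partial T\le2\|T\|$.

**Lemma 1.** *Let $p$ be a finite-rank projection with $\partial p\le20\delta$, and let $\sigma_p(g)$ be the unitary part of $p\sigma(g)p$ on $p\mathcal H$. Then $\|\sigma_p(g)-p\sigma(g)p\|\le\delta$ on $F^2$, and $\sigma_p$ is an $(F,5\delta)$-quasi-representation. Write $[p]$ for its class in $\mathrm{QR}(c)$. If $w$ is a finite-rank partial isometry with $\partial w\le10\delta$, then $[w^*w]=[ww^*]$.*

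*Proof.* Put $x_g=p\sigma(g)p$. Then
$$\|p-x_g^*x_g\|=\|(1-p)\sigma(g)p\|^2\le(\partial p)^2\le\delta,$$
which gives the first estimate. For $g,h\in F$ we have $\|x_gx_h-x_{gh}\|<\delta+(\partial p)^2\le2\delta$. So the multiplicative error of $\sigma_p$ is less than $5\delta$.

Now let $p=w^*w$ and $p'=ww^*$. Since $\|w^*\sigma(g)w-p\sigma(g)p\|\le\partial w$, the maps $w^*\sigma_{p'}w$ and $\sigma_p$ differ by at most $12\delta$. Join their values by shortest geodesics in the unitary group. This path stays within $12\delta$ of $\sigma_p$, so its multiplicative error is less than $5\delta+36\delta<\varepsilon$. ∎

Call $\sigma$ *quasidiagonal* if every finite-rank projection lies under finite-rank projections $Q$ with $\partial Q$ arbitrarily small. By taking $Q$ large, we can then also make $\|T(1-Q)\|$ arbitrarily close to $\|\dot T\|$ for finitely many given operators $T$. For the rest of this section, $\sigma$ is quasidiagonal.

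**Lemma 2.** *Every unitary $u\in\mathrm{Calk}(\mathcal H)$ with $\partial u<\delta$ lifts to a partial isometry $V$ with $\partial V<\delta$. The class*
$$\mathrm{Ind}\,u=[1-V^*V]-[1-VV^*]\in\mathrm{QR}(c)$$
*does not depend on $V$. For unitaries with $\partial u,\partial u'<\delta$, the following hold.*

**(I1)** *If $\|u-u'\|<\delta$, then $\mathrm{Ind}\,u=\mathrm{Ind}\,u'$. So $\mathrm{Ind}$ is constant along paths of such unitaries.*

**(I2)** *$\mathrm{Ind}(u\oplus u')=\mathrm{Ind}\,u+\mathrm{Ind}\,u'$, and $\mathrm{Ind}\,1=0$.*

**(I3)** *If $u$ lifts to $V$ with $VV^*=1$, $\partial V<\delta$ and $\ker V$ invariant under $\sigma$, then $\mathrm{Ind}\,u=[\sigma|_{\ker V}]$.*

*Proof.* The polar decomposition of any lift of $u$ gives a partial isometry $V_0$ lifting $u$. For a finite-rank projection $Q\ge1-V_0^*V_0$, the partial isometry $V=V_0(1-Q)$ also lifts $u$, and
$$[\sigma(g),V]=[\sigma(g),V_0](1-Q)-V_0[\sigma(g),Q].$$
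So $\partial V<\delta$ for a suitable $Q$.

We prove independence and (I1) together. Let $V,V'$ be any such lifts of $u,u'$, where $\|u-u'\|<\delta$. Choose a finite-rank projection $Q$ above both kernel projections, with $\partial Q<\delta$ and $\|(V-V')(1-Q)\|<\delta$. Put
$$k=1-V^*V,\qquad r=1-VV^*,\qquad R=1-V(1-Q)V^*.$$
On $\mathcal H\oplus\mathcal H$, the operator
$$w=\begin{pmatrix}VQ&r\\k&0\end{pmatrix}$$
satisfies $w^*w=Q\oplus r$, $ww^*=R\oplus k$ and $\partial w<4\delta$. Lemma 1 gives $[k]-[r]=[Q]-[R]$. In the same way, $[k']-[r']=[Q]-[R']$.

We have $\partial R<3\delta$ and $\|R-R'\|<2\delta$. The polar part $w'$ of $R'R$ is therefore a partial isometry from $R$ to $R'$ with $\|w'-R\|<2\delta+4\delta^2<3\delta$. Hence $\partial w'<9\delta$, and $[R]=[R']$ by Lemma 1. Properties (I2) and (I3) are immediate from the definition. ∎

Suppose now that $\sigma$ is a representation of $G$. Write $g(T)=\sigma(g)T\sigma(g)^*$ and
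$$\overline T(y)=\sum_gy_g\,g(T)\qquad(y\in P_d).$$
This family is equivariant, and $\|\overline T(y)-T\|\le\partial T$ if $y_e>0$. In particular, $\overline u(y)$ is invertible when $u$ is unitary and $\partial u<\delta$.

A continuous equivariant family of invertibles in $\mathrm{Calk}(\mathcal H)$ over $P_d$ lifts to an equivariant Fredholm family. Indeed, choose a continuous lift $T_0$ on the compact closed star of $e$, and take $\sum_gy_g\,g(T_0(g^{-1}y))$. Homotopies lift in the same way. By (F3), such a family has a homotopy invariant index in $K_G^0(P_d)$.

**Lemma 3.** *If $\sigma$ is a representation and $u$ is a unitary with $\partial u<\delta$, then*

**(I4)** $\quad\chi_d(\mathrm{Ind}\,u)=\operatorname{index}\overline u$.

*Proof.* Take $V,k,r$ as above. For $p\in\{k,r\}$, let $E_p$ be the range bundle of $\Pi_{\sigma_p}$. Let $\Phi_p:E_p\to P_d\times\mathcal H$ be the restriction of the equivariant map $I_\sigma^*$. We claim that the equivariant family
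$$\begin{pmatrix}\overline V&\Phi_r\\ \Phi_k^*&0\end{pmatrix}:\mathcal H\oplus E_r\to\mathcal H\oplus E_k$$
is invertible. It suffices to check this where $y_e>0$.

At such a point, (2) shows that $J_p=\Pi_{\sigma_p}I_{\sigma_p}:p\mathcal H\to E_p(y)$ is an isomorphism within $20\delta$ of $I_{\sigma_p}$. Also, $I_\sigma^*I_{\sigma_p}=\sum_gy_g\sigma(g)\sigma_p(g)^*$ is within $\partial p+\delta<3\delta$ of the inclusion $p\mathcal H\to\mathcal H$. Multiply the matrix by $1\oplus J_k^*$ on the left and by $1\oplus J_r$ on the right. The result is within $24\delta<1$ of the unitary
$$\begin{pmatrix}V&r\\k&0\end{pmatrix}:\mathcal H\oplus r\mathcal H\to\mathcal H\oplus k\mathcal H .$$
This proves the claim. The family is a finite-rank perturbation of $\overline V\oplus0$, so $\operatorname{index}\overline V+[E_r]-[E_k]=0$. ∎

## 4. An almost invariant shift

A $G$-C\*-algebra $A$ is *proper* if, for some locally compact proper $G$-space $Z$, the algebra $C_0(Z)$ acts on $A$ nondegenerately and equivariantly by central multipliers. For compact $C\subset Z$, let $A_C$ be the closed ideal of elements annihilated by every function that vanishes on $C$. The action on $A_C$ factors through $C(C)$.

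**Proposition 4.** *Let $G$ have the Haagerup property. There exist a representation $\pi$ of $G$ on a separable Hilbert space $H$, the projection $f$ onto a $G$-fixed unit vector, a $G$-invariant subalgebra $A\subset\mathrm{Calk}(H)$ that is a proper $G$-C\*-algebra, and operators $v_t$ on $H$ for $t\ge1$, such that:*

*(a) $v_tv_t^*=1$, $v_t^*v_t=1-f$, and $\|[\pi(g),v_t]\|\to0$ for every $g\in G$;*

*(b) $\dot v_t=1+a_t$, where $t\mapsto a_t\in A$ is continuous and, on each bounded interval, takes values in a single $A_C$.*

*Proof.* **Step 1: the rank-one class vanishes in the Toeplitz algebra of $\alpha$.**

Take $A_0,\alpha,\beta$ from (HK). Represent $\alpha$ by a separable $G$-Hilbert space $H_0$, an equivariant $*$-homomorphism $\rho:A_0\to\mathcal B(H_0)$, and a self-adjoint operator $P$ such that
$$[P,\rho(a)],\quad(P^2-P)\rho(a),\quad(g(P)-P)\rho(a)\tag{3}$$
lie in $J=\mathcal K(H_0)$ for all $a$ and $g$. Then
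$$E=\{(T,a)\in\mathcal B(H_0)\oplus A_0:\ T-P\rho(a)\in J\}$$
is a separable $G$-C\*-algebra with ideal $J$ and quotient $A_0$.

The dual space $M=H_0^*$, with inner product $\langle\xi,\eta\rangle=\xi^*\eta\in J$, is a $G$-Hilbert $E$-module with $\mathcal K(M)=\mathbb C$. With the zero operator it defines a class $m\in KK^G(\mathbb C,E)$. Since $H_0\otimes M=J$, the product $\alpha\otimes_{\mathbb C}m$ is represented by $(J,\rho,P)$.

The pairs $\tilde\rho(a)=(\rho(a),a)$ and $\tilde P=(P,1)$ are multipliers of $E$, and the expressions (3) formed from them still lie in $J$. So they define a Kasparov cycle on the module
$$\{\xi\in C([0,1],E):\xi(0)\in J\}.$$
This is a homotopy from $(J,\rho,P)$ to $(E,\tilde\rho,\tilde P)$. Since $\tilde P\tilde\rho(a)\in E$, scaling $\tilde P$ to $0$ is a further homotopy to a degenerate cycle. Thus $\alpha\otimes m=0$, and
$$m=\beta\otimes\alpha\otimes m=0.$$

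**Step 2: the shift.**

By (F2), after a degenerate cycle is added, $(M,0)$ is operator homotopic to a degenerate cycle. Explicitly, there are a countably generated $G$-Hilbert $E$-module $N$ and a norm-continuous path $T_s:M\oplus N\to N$ of operators that are unitary and invariant modulo compacts. Here $T_0$ is the projection onto $N$ and $T_1$ is an invariant unitary.

Put $\mathcal E=M\oplus N$ and $S=T_1^*T_0$, and let $f$ be the projection onto $M$. Then $S$ is invariant, $SS^*=1$ and $S^*S=1-f$.

The path $T_1^*T_s$ joins the image of $S$ to $1$ through unitaries of the fixed-point algebra $(\mathcal L(\mathcal E)/\mathcal K(\mathcal E))^G$. That image is therefore a product of exponentials. So there are self-adjoint $h_1,\dots,h_l\in\mathcal L(\mathcal E)$, invariant modulo compacts, with
$$e^{ih_1}\cdots e^{ih_l}S\in1+\mathcal K(\mathcal E).$$

Let $(e_t)$ be an asymptotically invariant approximate unit of $\mathcal K(\mathcal E)$, made continuous in $t$ by linear interpolation. The operator $h_{j,t}=(1-e_t)h_j(1-e_t)$ is a compact perturbation of $h_j$, and
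$$\|g(h_{j,t})-h_{j,t}\|\le2\|h_j\|\,\|g(e_t)-e_t\|+\|(1-e_t)(g(h_j)-h_j)\|\to0 .$$
Hence
$$v_t=e^{ih_{1,t}}\cdots e^{ih_{l,t}}S$$
is a continuous path in $1+\mathcal K(\mathcal E)$ that satisfies (a) on $\mathcal E$.

**Step 3: passage to a Hilbert space.**

Let $\mathcal L(\mathcal E)$ act on the $G$-Hilbert space $H=\mathcal E\otimes_EH_0$. Then $f$ projects onto $M\otimes_EH_0=\mathbb C$, the trivial representation. The ideal $\mathcal K(\mathcal EJ)$ acts by compact operators on $H$, because $J$ does so on $H_0$. The image $A$ of $\mathcal K(\mathcal E)$ in $\mathrm{Calk}(H)$ is thus an equivariant quotient of $\mathcal K(\mathcal E/\mathcal EJ)$. Since $\mathcal E/\mathcal EJ$ is a Hilbert $A_0$-module, the central action of $C_0(Z)$ on $A_0$ makes $A$ proper.

It remains to arrange compact supports. By linear interpolation in an approximate unit of $C_c(Z)$, choose a continuous path $\varphi_t$ with $\|(1-\varphi_t)(\dot v_t-1)\|\to0$ and with a common compact support on each bounded interval. For large $t$, let $1+a_t$ be the unitary part of $1+\varphi_t(\dot v_t-1)$. The unitaries $(1+a_t)\dot v_t^*$ tend to $1$, so they lift to unitaries $w_t$ with $\|w_t-1\|\to0$. Replace $v_t$ by $w_tv_t$ and shift the parameter. This preserves (a) and gives (b). ∎

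## 5. Proof of Theorem A

### Construction of $\nu$

Keep $\delta=\varepsilon/100$ and take the data of Proposition 4. Add to $H$ a representation as in (F1), and add the identity to each $v_t$. Choose $t$ so that $\partial v_{t'}<\delta/4$ for all $t'\ge t$. Write $v=v_t$ and $a=a_t\in A_C$. Then $\|a\|\le2$ and $\partial a<\delta/4$.

Choose $0\le\varphi\in C_c(Z)$ positive on $C$, and put
$$j(x)_g=\frac{\varphi(g^{-1}x)}{\sum_h\varphi(h^{-1}x)}\qquad(x\in GC).$$
By properness, some finite set $\Sigma\supset F^2$ contains the support of $j(x)$ for every $x\in C$. Fix $D\ge\max(d+1,\operatorname{diam}\Sigma)$. Then $F\subset B_D$, and $j:GC\to P_D$ is continuous and equivariant.

Let $L$ be a separable Hilbert space with an $(F,\delta)$-quasi-representation $\tau$, and give $H\otimes L$ the quasi-representation $\pi\otimes\tau$. For compact $C'\subset Z$, the central action gives a $*$-homomorphism
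$$A_{C'}\otimes C(C',\mathcal K(L))\to A\otimes\mathcal K(L)\subset\mathrm{Calk}(H\otimes L),\qquad b\otimes m\mapsto b\cdot m .$$
These maps are compatible as $C'$ grows. So every continuous projection-valued function $z:P_D\to\mathcal K(L)$ gives a unitary
$$u_z=1+a\cdot(z\circ j).$$
Conjugation by $\pi(g)\otimes\tau(g)$ replaces $a$ by $g(a)$ and $z(y)$ by $\tau(g)z(g^{-1}y)\tau(g)^*$. Therefore
$$\partial u_z\le\partial a+2\max_{g\in F^2,\ y\in j(C)}\|\tau(g)z(g^{-1}y)\tau(g)^*-z(y)\|.\tag{4}$$

All the spaces $H\otimes L$ used below are quasidiagonal. If $\tau$ is a representation containing the trivial one, this follows from (F1). If $L$ is finite-dimensional, use the projections $Q\otimes1$. Direct sums preserve the property.

Every Hermitian $G$-vector bundle $\xi$ on $P_D$ embeds equivariantly in $P_D\times L$ for some representation $L$ containing the trivial one. To see this, take a fibrewise isometry $i$ from $\xi$ into $\mathbb C^n$ over the closed star of $e$. Send $\eta\in\xi_y$ to $\sum_gy_g^{1/2}\mathbf e_g\otimes i(g^{-1}\eta)$, and add a trivial summand to $\ell^2G\otimes\mathbb C^n$.

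Given such an embedding, let $z$ be the projection onto its image. It is equivariant, so $\partial u_z<\delta$ by (4). Define
$$\nu[\xi]=\mathrm{Ind}\,u_z .$$
Two embeddings $i_0,i_1$ are joined by the embeddings $(\cos s\;i_0,\sin s\;i_1)$ into $L_0\oplus L_1$. By (I1) and (I2), $\nu$ is well defined and additive.

### The identity $\nu\chi_D=\mathrm{res}$

Let $q$ be a $(B_D,\delta/8)$-quasi-representation on $\mathbb C^n$, and note that $\delta/8=\varepsilon/800$. Put
$$L=\mathbb C\oplus(\ell^2G\otimes\mathbb C^n)\oplus\mathbb C^n,\qquad\tau=1\oplus\lambda\oplus q.$$
For $0\le s\le\pi/2$, define isometries $W_s(y):\mathbb C^n\to L$ and projections $z_s$ by
$$W_s(y)=(0,\ \sin s\;I_q(y),\ \cos s),\qquad z_s=W_sW_s^*.$$
For $g\in F^2$ and $y\in j(C)$, the set $\{e,g\}\cup\operatorname{supp}y$ lies in $\Sigma$. So (1), at scale $D$, gives
$$\|\tau(g)W_s(g^{-1}y)-W_s(y)q(g)\|<\delta/8.$$
By (4), $\partial u_{z_s}<3\delta/4$. Hence $\mathrm{Ind}\,u_{z_s}$ is independent of $s$.

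At $s=0$, the unitary $u_{z_0}$ lifts to $1\oplus(v\otimes1_n)$. The kernel of this co-isometry is $fH\otimes\mathbb C^n$, on which the action is exactly $q$. By (I3), the index is $[q]$.

At $s=\pi/2$, estimate (2) gives $\|u_{z_{\pi/2}}-u_{0\oplus\Pi_q\oplus0}\|<\delta$. By (I1) and (I2), the index is $\nu(\chi_D[q])$. Thus $\nu(\chi_D[q])=[q]$ in $\mathrm{QR}(c)$.

### The identity $\chi_d\nu=\mathrm{res}$

Let $\xi$ and $z$ be as in the definition of $\nu$. By (I4) and the equivariance of $z\circ j$, the class $\chi_d(\nu[\xi])$ is the index of the family
$$\overline{u_z}(y)=1+\overline a(y)\cdot(z\circ j),\qquad y\in P_d .$$
Here $\overline a(y)\in A_{C_y}$, where $C_y=\bigcup_{g\in\operatorname{supp}y}gC$.

If $y$ lies in the closed star of $g$ in $P_d$ and $x\in gC$, then both $y$ and $j(x)$ are supported in $g\Sigma$. The segment between them therefore lies in $P_D$. So for $0\le s\le1$ we may define
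$$m_{s,y}(x)=z\big((1-s)j(x)+sy\big),\qquad U_s(y)=1+\overline a(y)\cdot m_{s,y}.$$

The family $U_s$ is equivariant. It is continuous in $(s,y)$, because each term $y_g\,g(a)\cdot m_{s,y}$ is. It is also invertible. Indeed, $(1+\overline a(y))^{-1}=1+b$ with $b\in A_{C_y}$, and $1+b\cdot m_{s,y}$ inverts $U_s(y)$ because $m_{s,y}$ is projection-valued on $C_y$.

We have $U_0=\overline{u_z}$. At the other end, $U_1(y)=1+\overline a(y)\otimes z(y)$ lifts to
$$\overline v(y)\otimes z(y)+1\otimes(1-z(y)).$$
Each $g(v)$ vanishes on $fH$ and maps $(1-f)H$ unitarily onto $H$. So $\overline v(y)$ vanishes on $fH$. Being within $\delta$ of some $g(v)$, it also maps $(1-f)H$ isomorphically onto $H$. The displayed family is therefore surjective, and its kernel bundle is $fH\otimes\xi|_{P_d}\cong\xi|_{P_d}$. Hence $\chi_d(\nu[\xi])=[\xi|_{P_d}]$. ∎

This completes the proof of Theorem A and Corollary B, and so of Theorems 1.1, 1.2 and 1.4 of [WWY].

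## 6. Supplement: the conditional theorem for Haagerup groups

Section 5 used quasidiagonality only to obtain an index satisfying (I1)–(I4). A second index with these properties gives [WWY, Theorem 1.3].

A *Fredholm $c$-cycle* $(q^+,q^-,T)$ consists of $c$-quasi-representations on separable Hilbert spaces $\mathcal H^\pm$ and an operator $T:\mathcal H^+\to\mathcal H^-$. Modulo compacts, $T$ must be unitary and intertwine $q^\pm$ on $F^2$. The cycle is *degenerate* if both conditions hold exactly. Homotopies are the same data on Hilbert $C[0,1]$-modules.

Cycles modulo homotopy, unitary equivalence and degenerate cycles form the group $\mathrm{FQR}(c)$ of [WWY]; our $T$ is a corner of their odd operator. Put $\mathrm{FQR}(G)=\varprojlim_c\mathrm{FQR}(c)$ and $\iota[q]=[q,0,0]$.

**Theorem C** ([WWY, Theorem 1.3]). *Let $G$ have the Haagerup property.*

*(a) If $\iota:\mathrm{QR}(G)\to\mathrm{FQR}(G)$ is an isomorphism, then so is $\chi$.*

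*(b) Suppose that for each $c$ there are a stronger control $c^+$ and a homomorphism $\varrho:\mathrm{FQR}(c^+)\to\mathrm{QR}(c)$ with $\varrho\iota=\mathrm{res}$ and $\iota\varrho=\mathrm{res}$. Then all the conclusions of Corollary B hold.*

The hypothesis of (a) is called QR-quasidiagonality in [WWY]. That of (b) is part of their quantitative QR-quasidiagonality.

*Proof.* **The character.** Let $c$ be $d$-admissible. For a cycle, $1\otimes T$ intertwines the finite matrices $b_{q^\pm}(y)$ modulo compacts, and hence also the projections $\Pi_{q^\pm}(y)$. So $\Pi_{q^-}(1\otimes T)\Pi_{q^+}$ is an equivariant Fredholm family between their ranges. It is invertible for degenerate cycles, and the same formulas apply over $C[0,1]$. By (F3), its index defines $\chi^F_d:\mathrm{FQR}(c)\to K^0_G(P_d)$. This map commutes with restrictions and satisfies $\chi_d^F\iota=\chi_d$.

**The index.** Let $\sigma$ be as in §3, but not necessarily quasidiagonal. Let $u\in\mathrm{Calk}(\mathcal H)$ be unitary with $\partial u<3\delta$. Choose a lift $T$ of $u$. For $g\in F^2$, choose a self-adjoint lift $h_g$ of $-i\log(\sigma(g)^*u^*\sigma(g)u)$ with $\|h_g\|<4\delta$. Then $\sigma'(g)=\sigma(g)e^{ih_g}$ is an $(F,13\delta)$-quasi-representation lifting $u^*\sigma(g)u$. Put
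$$\mathrm{Ind}^Fu=[\sigma',\sigma,T]\in\mathrm{FQR}(c).$$
The choices $(T,(h_g))$ form a convex set and can be made continuously along a path of unitaries. So $\mathrm{Ind}^F$ is well defined and homotopy invariant.

For (I1), the geodesic from $u$ to $u'$ stays within $\delta$ of $u$, so $\partial<3\delta$ along it. Property (I2) is clear. For (I3), take $T=V$ and $\sigma'(g)=\sigma(g)(1-V^*V)+V^*\sigma(g)V$, which is within $\delta$ of $\sigma(g)$. The cycle is then $(\sigma|_{\ker V},0,0)$ plus a degenerate cycle.

For (I4), we have $\|b_{\sigma'}-\Pi_\sigma\|\le8\delta$, so $\|\Pi_{\sigma'}-\Pi_\sigma\|\le16\delta<1$. Thus $\Pi_{\sigma'}I_\sigma$ and $I_\sigma$ identify the two range bundles equivariantly with $P_d\times\mathcal H$. The Fredholm family becomes $I_\sigma^*(1\otimes T)\Pi_{\sigma'}I_\sigma$. Modulo compacts this equals $I_\sigma^*(1\otimes T)I_\sigma=\overline T$, as required.

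Section 5 now gives $\nu^F_c:K_G^0(P_D)\to\mathrm{FQR}(c)$ with
$$\nu_c^F\chi_D=\iota\circ\mathrm{res},\qquad\chi_d^F\nu_c^F=\mathrm{res}.$$

**Part (b).** The map $\nu=\varrho\,\nu^F_{c^+}$ satisfies both identities of Theorem A, with $\varepsilon^+/800$ in place of $\varepsilon/800$. The proof of Corollary B applies.

**Part (a).** Let $(z_D)\in\varprojlim K_G^0(P_D)$. The class $\nu_c^F(z_D)$ does not depend on the choices of $t,C,j,D$. Indeed, two values of $t$ are joined by the path $a_t$ inside a single $A_C$. Two maps $j$ are joined by a straight line in a larger Rips complex. In both cases (4) and (I1) apply.

The index $\mathrm{Ind}^F$ commutes with restriction of controls, so these classes define
$$\nu^F:\varprojlim_D K_G^0(P_D)\to\mathrm{FQR}(G),\qquad\nu^F\chi=\iota,\qquad\chi^F\nu^F=\mathrm{id}.$$
Since $\chi=\chi^F\iota$, the map $\iota^{-1}\nu^F$ is inverse to $\chi$. ∎
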